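\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ZZ}{{\mathbf{Z}}}
\newcommand{\RR}{{\mathbf{R}}}
\newcommand{\CC}{{\mathbf{C}}}
\newcommand{\Prob}{{\mathbf{P}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Approximation entropies]
{Comparison of Voiculescu's approximation entropies for hyperfinite
von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

Let $M$ be a hyperfinite von Neumann algebra with separable predual, let
$\tau$ be a faithful normal tracial state on $M$, and let $\alpha$ be a
$\tau$-preserving automorphism. The rank of a finite-dimensional
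$C^*$-algebra is the dimension of its maximal abelian subalgebras. A finite
set $\omega\subset M$ can be approximated in the norm
$\|a\|_2=\tau(a^*a)^{1/2}$ in two ways. One may look for a
finite-dimensional subalgebra $B\subset M$ which nearly contains $\omega$,
or only for ucp (unital completely positive) maps $M\to B\to M$ whose
composition preserves $\tau$ and nearly fixes $\omega$. The exponential
growth rates of the ranks required by the sets
$$\omega^{(n)}=\omega\cup\alpha(\omega)\cup\dots\cup\alpha^{n-1}(\omega)$$
define, respectively, the subalgebra approximation entropy $ha_\tau(\alpha)$
and the completely positive approximation entropy $hcpa_\tau(\alpha)$.
Conditional expectations show that $hcpa_\tau(\alpha)\le ha_\tau(\alpha)$.

In this paper we decide whether the two entropies are equal. They are equal
on the hyperfinite II$_1$ factor $R$, they differ in general, and we
determine the algebras on which they always agree.

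D. Voiculescu introduced both invariants in \cite{Vo}. He showed that they
dominate the entropy of A. Connes and E. St\o rmer \cite{CS}, and that they
reduce to the Kolmogorov-Sinai entropy for ergodic transformations (see also
the survey \cite{St}). K. Nishiuchi \cite{Ni} studied them for binary shifts
and Jones shifts. The completely positive entropy has proved the more
flexible of the two. It is monotone under restriction to invariant
subalgebras, and N. Brown and M. Choda \cite{BC} and V. Golodets and
S. Neshveyev \cite{GN} showed that it is unchanged on passing to suitable
crossed products. Related comparisons for $C^*$-algebras have been considered
by B. Jacelon and R. Neagu \cite{JN}. As far as we know, the equality
$ha_\tau(\alpha)=hcpa_\tau(\alpha)$ has been obtained only in cases where
both sides can be computed, and no example has been given in which it fails.

Connes' theorem \cite{Co} says that the two kinds of approximation exist for
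the same algebras, and U. Haagerup's proof \cite{Ha} passes directly from one
kind to the other. In that proof the matrix algebra is enlarged, and the
tolerance depends on the number of elements to be approximated. For entropy
both of these losses have to be controlled. Our result is the following.

\medskip

{\bf Theorem.}
{\em $(i)$ If the type {\rm II}$_1$ summand of $M$ is zero or has atomic
centre, in particular if $M=R$, then every $\tau$-preserving automorphism
$\alpha$ of $M$ satisfies
$$ha_\tau(\alpha)=hcpa_\tau(\alpha).$$

$(ii)$ In all other cases $M$ has a $\tau$-preserving automorphism $\alpha$
with
$$hcpa_\tau(\alpha)=0,\qquad ha_\tau(\alpha)=\infty .$$
For $M=L^\infty[0,1]\,\bar\otimes\,R$ one can take $\alpha$ ergodic, that is,
with only scalar fixed points.}

\medskip

Behind $(i)$ is a quantitative comparison of the two approximations of $R$
(Proposition 4). If a finite set of unitaries factors through an algebra of
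rank $r$ with error $\delta\le 1/25$, then it lies within
$4\delta^{1/4}\sqrt{\log(1/\delta)}$ of a subalgebra of rank at most
$r/\delta$, however many unitaries there are.

The theorem also decides whether $ha_\tau$ is monotone. By $(i)$ and the
monotonicity of $hcpa_\tau$, it cannot increase on restriction to an
invariant subfactor. It can increase on restriction to an invariant
subalgebra. Indeed, our ergodic example acts freely on the centre of $M$, so
$M\rtimes_\alpha\ZZ$ is an injective II$_1$ factor, hence isomorphic to $R$.
If $U$ is the unitary implementing $\alpha$, then
$hcpa_\tau(\Ad U)=hcpa_\tau(\alpha)$ by \cite[Theorem 1.2(i)]{GN}. Therefore
$ha_\tau(\Ad U)=0$, whereas $ha_\tau(\Ad U|_M)=\infty$.

\bigskip

\section{Proof of the main result}

We begin with the definitions of \cite{Vo}. Subalgebras are unital and weakly
closed, inclusions preserve the given traces, and $E_B$ is the
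trace-preserving conditional expectation onto $B$. Direct summands carry the
normalized trace, and from now on we drop the subscript $\tau$. For a finite
set $\omega\subset M$ and $\delta>0$ put
$$r(\omega;\delta)=\min\big\{\rank B\,;\ B\subset M,\ \dim B<\infty,\
\|a-E_B(a)\|_2<\delta \text{ for } a\in\omega\big\}.$$
Let $rcp(\omega;\delta)$ be the least rank of a finite-dimensional
$C^*$-algebra $B$ for which there are ucp maps $\phi:M\to B$ and
$\psi:B\to M$ with $\tau\psi\phi=\tau$ and $\|\psi\phi(a)-a\|_2<\delta$ for
$a\in\omega$. Then
$$ha(\alpha)=\sup_{\omega,\delta}\,\limsup_n\frac{\log r(\omega^{(n)};\delta)}n,
\qquad
hcpa(\alpha)=\sup_{\omega,\delta}\,\limsup_n
\frac{\log rcp(\omega^{(n)};\delta)}n .$$

It is convenient to use a third, one-sided, rank. If $\omega$ consists of
unitaries, let $s(\omega;\delta)$ be the least rank of a finite-dimensional
$B$ with a ucp map $\psi:B\to M$ such that for every $u\in\omega$ there is a
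contraction $b\in B$ with $\|\psi(b)-u\|_2<\delta$. Define $hs(\alpha)$ from
$s$ in the same way as above, with $\omega$ running over finite sets of
unitaries. Since $s\le rcp\le r$, we have
\begin{equation}\label{easy}
hs(\alpha)\le hcpa(\alpha)\le ha(\alpha).
\end{equation}

\medskip

\begin{prop}
$(i)$ {\em (Test sets)} In computing $ha$ and $hcpa$ it suffices to take
$\omega$ inside a fixed subset of $M$ whose linear span is
$\|\cdot\|_2$-dense.

$(ii)$ {\em (Inclusions)} Let $\omega\subset M\subset\widetilde M$. Then
$rcp(\omega;\delta)$ computed in $M$ is at most $r(\omega;\delta)$ computed
in $\widetilde M$. Also, $hs$ does not increase on restriction to an invariant
subalgebra.

$(iii)$ {\em (Direct sums)} Let $z_1,z_2,\dots$ be finitely or countably many
non-zero $\alpha$-invariant central projections with sum $1$, and let
$\alpha_i=\alpha|_{z_iM}$. Then
$$hs(\alpha_i)\le hs(\alpha),\qquad ha(\alpha)=\sup_i ha(\alpha_i),\qquad
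hcpa(\alpha)\le\sup_i hcpa(\alpha_i).$$
\end{prop}

{\sl Proof.}
$(i)$ The maps $id-E_B$ and $id-\psi\phi$ are linear and have norm at most
$2$ on $L^2(M)$, on which $\alpha$ is isometric.

$(ii)$ For $B\subset\widetilde M$ use the maps $E_B|_M$ and $E_M|_B$. For the
second assertion compose $\psi$ with the expectation onto the subalgebra.

$(iii)$ Multiplying an approximating subalgebra, or a map $\psi$, by a central
projection $z$ does not increase the rank, and multiplies the errors by at
most $\tau(z)^{-1/2}$. This gives $hs(\alpha_i)\le hs(\alpha)$ and
$ha(\alpha_i)\le ha(\alpha)$. For the other inequalities we may assume, by
$(i)$, that $\omega\subset(z_1+\dots+z_k)M$. We then take the direct sum of
approximations in these $k$ summands, with one copy of $\CC$ for the
remainder.\qed

\medskip

The passage from ucp maps to subalgebras follows the plan of \cite{Ha}: the
maps are first made trace-preserving and are then replaced by inner
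automorphisms. The first step is needed because the state $\tau\psi$ on $B$
need not be a trace. We carry it out with a truncated form of the
decomposition of a density into level sets used in \cite{Co}.

\medskip

\begin{lem}
Let $\omega\subset M$ be a finite set of unitaries and $0<\delta\le1/25$.
There are a finite-dimensional $C^*$-algebra $C$ with a faithful tracial state
$\tau_C$ and a normal ucp map $\phi:M\to C$ such that $\tau_C\phi=\tau$ and
$$\rank C\le\delta^{-1}s(\omega;\delta),\qquad
\|\phi(u)\|_2^2\ge1-5\sqrt\delta\quad\text{for } u\in\omega .$$
\end{lem}

{\sl Proof.}
Let $\psi:B\to M$ realize $r=s(\omega;\delta)$. We regard $B$ as an algebra of
block diagonal matrices in $M_r(\CC)$ and write $\tau\psi=\Tr(h\,\cdot)$ with
$h\in B$. If $e$ is the support of $h$, then $\psi(1-e)=0$ and so
$\psi(b)=\psi(ebe)$. By minimality $e=1$. We may assume that $h$ is diagonal,
with entries $h_1,\dots,h_r>0$. The dual of $\psi$ (cf. \cite{AC}) is the
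normal ucp map $\phi_0:M\to B$ defined by
$$\Tr\big(h^{1/2}\phi_0(a)h^{1/2}b\big)=\tau\big(a\psi(b)\big),
\qquad a\in M,\ b\in B.$$
It satisfies $\Tr(h\phi_0(a))=\tau(a)$.

Let $u\in\omega$, put $v=\phi_0(u)$, and let $b$ be a contraction with
$\|\psi(b)-u\|_2<\delta$. Then
$$1-\delta\le|\tau(u\psi(b^*))|
=\Big|\sum_{i,j}\sqrt{h_ih_j}\,v_{ij}\overline{b_{ij}}\Big| .$$
Every contraction $c\in B$ satisfies $\sum|c_{ij}|^2h_i\le1$ and
$\sum|c_{ij}|^2h_j\le1$. The Cauchy-Schwarz inequality therefore gives
$\sum|v_{ij}|^2\sqrt{h_ih_j}\ge1-2\delta$, and consequently
$\sum|v_{ij}|^2(\sqrt{h_i}-\sqrt{h_j})^2\le4\delta$. Since
$$\min(h_i,h_j)=\sqrt{h_ih_j}-\sqrt{\min(h_i,h_j)}\,
\big|\sqrt{h_i}-\sqrt{h_j}\big|,$$
a second application of Cauchy-Schwarz yields
\begin{equation}\label{min}
\sum_{i,j}|v_{ij}|^2\min(h_i,h_j)\ge1-2\delta-2\sqrt\delta\ge1-3\sqrt\delta .
\end{equation}

Put $\eta=\sqrt\delta$, $\theta=1+\eta$ and $K=\lfloor1/\delta\rfloor-1$, so
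that $\theta^K\ge1+K\eta\ge1/\eta$. For $k\in\ZZ$ let $q_k$ be the spectral
projection of $h$ for the interval $I_k=[\theta^k,\theta^{k+K})$, and let
$t_k=\theta^k-\theta^{k-1}$. If $\theta^{n_i}\le h_i<\theta^{n_i+1}$, then
$h_i\in I_k$ exactly when $n_i-K<k\le n_i$. The sum of the corresponding $t_k$
is $\theta^{n_i}-\theta^{n_i-K}<h_i$. Thus $h'=h-\sum_kt_kq_k$ is a positive
invertible element of the algebra $D$ of diagonal matrices. Define
$$C=D\oplus\bigoplus_kq_kBq_k,\qquad
\tau_C=\Tr(h'\,\cdot)\oplus\bigoplus_kt_k\Tr,\qquad
\phi(a)=E_D\phi_0(a)\oplus\bigoplus_kq_k\phi_0(a)q_k .$$
Then $\tau_C$ is a faithful tracial state,
$\tau_C\phi=\Tr(h\phi_0(\cdot))=\tau$, and $\rank C=(K+1)r\le r/\delta$.

If $h_i\le h_j$, the sum of the $t_k$ for which $I_k$ contains both $h_i$ and
$h_j$ is at least
$$\theta^{n_i}-\theta^{n_j-K}\ge h_i/\theta-\eta h_j\ge h_i-\eta(h_i+h_j).$$
(When there is no such $k$, the left side is not positive.) Hence, by
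\eqref{min},
$$\|\phi(u)\|_2^2\ge\sum_{i,j}|v_{ij}|^2
\big(\min(h_i,h_j)-\eta(h_i+h_j)\big)\ge1-5\sqrt\delta.\qed$$

\medskip

For the second step we take the polar part of a circular element with matrix
coefficients. Such elements and their Gaussian models are studied in
\cite{Sh} and \cite{HT}. Polar parts of Gaussian matrices are used for
rounding in \cite{BKS}, where the number $\lambda_0=(8/3\pi)^2$ below also
appears. Put
$$\lambda_j=\frac4{\pi^2}\Big(\frac1{2j+1}+\frac1{2j+3}\Big)^2,\qquad j\ge0 .$$
Then $\sum_j\lambda_j=1$ and $\lambda_j\le(j+1)^{-2}$. A trace-preserving ucp
map $\Phi$ of a tracial algebra extends to a contraction of its $L^2$-space.
We write $\Phi^*$ for the adjoint and set
$$\widetilde\Phi=\sum_{j\ge0}\lambda_j\,\Phi(\Phi^*\Phi)^j .$$

\medskip

\begin{lem}
Let $\Phi:R\to R$ be a trace-preserving ucp map. There are unitaries
$w_k\in R$ such that $w_k^*xw_k\to\widetilde\Phi(x)$ weakly in $L^2(R)$ for
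all $x\in R$.
\end{lem}

{\sl Proof.}
Consider first a trace-preserving ucp map $\Phi$ on $A=M_n(\CC)$. Write
$\Phi(x)=\sum_{i=1}^Na_i^*xa_i$. Then $\Phi^*(x)=\sum a_ixa_i^*$ and
$\sum a_i^*a_i=\sum a_ia_i^*=1$. Let $\ell_i,\ell_i'$ $(1\le i\le N)$ be the
creation operators of an orthonormal basis on the full Fock space
$\mathcal F=\bigoplus_k\mathcal F_k$ over $\CC^{2N}$. The operators
$\ell_i+\ell_i'^*$ form a circular system. They generate a free group factor
$\mathcal L$ whose trace is the vacuum state, and $\mathcal L$ embeds in an
ultrapower of $R$ by the random matrix model (see \cite{VDN}).

Let $J:\CC^n\to\CC^n\otimes\mathcal F$ be tensoring with the vacuum, so that
$J^*\cdot J=id\otimes\tau$ on $A\otimes\mathcal L$. Put
$$V=\sum_ia_i\otimes\ell_i,\qquad W=\sum_ia_i^*\otimes\ell_i',\qquad
c=V+W^*\in A\otimes\mathcal L .$$
Then $V^*J=W^*J=0$ and
\begin{equation}\label{VW}
V^*(x\otimes1)V=\Phi(x)\otimes1,\qquad W^*(x\otimes1)W=\Phi^*(x)\otimes1 .
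\end{equation}
In particular $V$ and $W$ are isometries and $\|c\|\le2$. Define $J_{-1}=0$,
$J_0=J$, $J_{2j+1}=VJ_{2j}$ and $J_{2j+2}=WJ_{2j+1}$. For $k\ge0$ the operator
$J_k$ is an isometry into $\CC^n\otimes\mathcal F_k$, and
$$cJ_{2j}=J_{2j+1}+J_{2j-1},\qquad c^*J_{2j+1}=J_{2j+2}+J_{2j}.$$
Let $c=w|c|$ be the polar decomposition. The Chebyshev polynomials
$U_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$ satisfy
$tU_k=U_{k+1}+U_{k-1}$, and $c^*w=|c|$. Hence, by induction,
\begin{equation}\label{cheb}
J_{2j}=U_{2j}(|c|)J,\qquad J_{2j+1}=wU_{2j+1}(|c|)J .
\end{equation}

Let $d\sigma=\pi^{-1}\sqrt{4-t^2}\,dt$ on $[0,2]$. Each of the families
$(U_{2j})$ and $(U_{2j+1})$ is an orthonormal basis of $L^2(\sigma)$. By
\eqref{cheb} the identity $J^*f(|c|)J=(\int f\,d\sigma)1$ holds for
$f=U_{2j}$, and therefore for all bounded Borel functions $f$ on $[0,2]$. It
follows that $c$ is injective, so that $w$ is a unitary of the finite algebra
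$A\otimes\mathcal L$. It also follows that
$\|f(|c|)J\|=\|f\|_{L^2(\sigma)}$. Now
$$\int U_{2j+1}\,d\sigma=\frac4\pi\int_0^{\pi/2}\sin((2j+2)\theta)
\sin\theta\,d\theta=(-1)^j\sqrt{\lambda_j}.$$
Expanding the constant function $1$ in the basis $(U_{2j+1})$, we get from
\eqref{cheb} the norm convergent series
$wJ=\sum_j(-1)^j\sqrt{\lambda_j}\,J_{2j+1}$. The spaces
$\CC^n\otimes\mathcal F_k$ are mutually orthogonal and invariant under
$A\otimes1$, so \eqref{VW} gives
\begin{equation}\label{exact}
(id\otimes\tau)\big(w^*(x\otimes1)w\big)
=\sum_j\lambda_jJ_{2j+1}^*(x\otimes1)J_{2j+1}=\widetilde\Phi(x),\qquad x\in A.
\end{equation}
Viewed in an ultrapower of $A\otimes R$, the unitary $w$ lifts to a sequence
of unitaries. Thus there are unitaries in $A\otimes R$ which satisfy
\eqref{exact} up to an arbitrarily small error.

Now let $\Phi$ act on $R$. Choose an increasing sequence of matrix subfactors
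$A_n$ with dense union, and put $\Phi_n=E_{A_n}\Phi E_{A_n}$. Then
$\Phi_n\to\Phi$ and $\Phi_n^*\to\Phi^*$ strongly on $L^2(R)$, and so
$\widetilde\Phi_n\to\widetilde\Phi$ strongly. Since $A_n'\cap R\cong R$, the
first part gives unitaries $w_n\in R$ with
$\|E_{A_n}(w_n^*xw_n)-\widetilde\Phi_n(x)\|_2\le\|x\|_2/n$ for $x\in A_n$.
Hence $\langle w_n^*xw_n,y\rangle\to\langle\widetilde\Phi(x),y\rangle$ for
$x,y\in\bigcup_nA_n$, and by density for all $x$ and $y$.\qed

\medskip

\begin{prop}
Let $\omega\subset M$ be a non-empty finite set of unitaries and
$0<\delta\le1/25$.

$(i)$ If $M=R$, then
$$r\big(\omega;4\delta^{1/4}\sqrt{\log(1/\delta)}\big)
\le\delta^{-1}s(\omega;\delta).$$

$(ii)$ If $M$ is abelian, then
$r(\omega;5\delta^{1/4})\le c_\delta\cdot\#\omega\cdot s(\omega;\delta)$,
where $c_\delta$ depends only on $\delta$.
\end{prop}

{\sl Proof.}
Take $C$ and $\phi$ from Lemma 2 and put $\eps=5\sqrt\delta\le1$.

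$(i)$ As $R$ is a II$_1$ factor, we may regard $(C,\tau_C)$ as a subalgebra of
$R$ and apply Lemma 3 to $\Phi=\phi$. For $u\in\omega$ we have
$\widetilde\Phi(u)\in C$ and
$$\lim_k\|u-w_k\widetilde\Phi(u)w_k^*\|_2^2=1-\|\widetilde\Phi(u)\|_2^2 .$$
Moreover $\widetilde\Phi^*\widetilde\Phi=\Psi(\Phi^*\Phi)$, where
$\Psi(t)=t(\sum_j\lambda_jt^j)^2$ is increasing and convex on $[0,1]$. By
Jensen's inequality
$$\|\widetilde\Phi(u)\|_2^2\ge\Psi(1-\eps)
\ge\Big(\sum_j\lambda_j(1-\eps)^{j+1}\Big)^2 .$$
Consequently
$$1-\|\widetilde\Phi(u)\|_2^2\le2\sum_{n\ge1}\frac{\min(1,n\eps)}{n^2}
\le2\eps\big(3+\log(1/\eps)\big)\le10\sqrt\delta\,\log(1/\delta).$$
For large $k$ the subalgebra $w_kCw_k^*$ therefore has the required property.

$(ii)$ We use rejection sampling. Write $M=L^\infty(X,\mu)$ and
$\phi(f)=\int fk\,d\mu$, where $k:X\to C$ is positive, $\tau_C(k(x))=1$ and
$\int k\,d\mu=1$. Let $r=\rank C$ and represent $C$ unitally in $M_r(\CC)$.
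The kernel $K(x,x')=\tau_C(k(x)k(x'))$ is doubly stochastic, satisfies
$0\le K(x,x')\le\Tr k(x')$, and
$$\iint|u(x)-u(x')|^2K(x,x')\,d\mu(x)\,d\mu(x')=2-2\|\phi(u)\|_2^2\le2\eps,
\qquad u\in\omega.$$
Let $L=\lceil r\log(1/\eps)\rceil$. Choose independently points
$x_1,\dots,x_L$ with law $r^{-1}\Tr k\,d\mu$ and numbers $t_1,\dots,t_L$
uniform in $[0,1]$. Say that $x$ accepts $l$ if $t_l\Tr k(x_l)\le K(x,x_l)$.
This event has probability $1/r$, and conditionally on it $x_l$ has law
$K(x,\cdot)\,d\mu$. Put $\hat u(x)=u(x_l)$ for the first $l$ accepted by $x$,
and $\hat u(x)=0$ if there is none. All the functions $\hat u$ are constant on
the cells of one partition of $X$ into at most $L+1$ sets, and the expected
value of $\|u-\hat u\|_2^2$ is at most $2\eps+e^{-L/r}\le3\eps$.

To treat all $u$ at once, let $\theta=\eps^2/(32\,\#\omega)$. Split $X$ into
at most $2/\theta+1$ sets, each of which is an atom or has measure at most
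$\theta$. On the atoms among these sets put $\hat u=u$, and on the other sets
use independent copies of the construction. The expected value of
$\|u-\hat u\|_2^2$ is still at most $3\eps$, and its variance is at most
$16\theta$. By Chebyshev's inequality, with probability at least $1/2$ we have
$\|u-\hat u\|_2^2\le4\eps<25\sqrt\delta$ for every $u\in\omega$. The functions
$\hat u$ lie in a subalgebra of rank at most $(2/\theta+1)(L+1)$.\qed

\medskip

The type I case reduces to the abelian one. For the dynamical entropy of
Connes, Narnhofer and Thirring a reduction of this kind is proved in
\cite{NS}.

\medskip

\begin{lem}
If $M=Z\otimes M_d(\CC)$ with $Z$ abelian, then
$ha(\alpha)\le ha(\alpha|_Z)$.
\end{lem}

{\sl Proof.}
Let $\beta=\alpha|_Z\otimes id$. The automorphism $\alpha^k\beta^{-k}$ fixes
the centre pointwise, so it equals $\Ad v_k$ for some unitary $v_k\in M$. Fix
a finite set $\omega$ of contractions, $\delta>0$ and an integer $K\ge1$. Let
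$\omega_0\subset Z$ be the set of matrix entries of the elements of
$\omega^{(K)}$, and let $D\subset Z$ realize $r(\omega_0^{(n)};\delta/d)$.

Choose a $\delta$-net in the unitary group $U(d)$, with $\kappa$ elements say.
Each $v_{lK}$ with $0\le lK<n$ is within $\delta$ in norm of a step function
with values in this net. Adjoining the level sets of these functions to $D$,
we obtain $D'\subset Z$ with $\rank D'\le\kappa^{\lceil n/K\rceil}\rank D$.
The identity
$$\alpha^{lK+k}(a)=v_{lK}\,\beta^{lK}\big(\alpha^k(a)\big)\,v_{lK}^*,
\qquad 0\le k<K,$$
shows that $\omega^{(n)}$ lies within $3\delta$ of $D'\otimes M_d(\CC)$. Hence
$$\limsup_nn^{-1}\log r(\omega^{(n)};3\delta)
\le ha(\alpha|_Z)+K^{-1}\log\kappa .$$
Since $\kappa$ does not depend on $K$, the lemma follows.\qed

\medskip

We now prepare the counterexample. Let $\Gamma=(\ZZ/2\ZZ)^m$, with standard
basis $\gamma_1,\dots,\gamma_m$ and Hamming weight $|\cdot|$. We need a random
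sign function on $\Gamma$ which rarely changes along an edge of the cube, but
which is very unlikely to correlate with any fixed, well spread, signed
measure. It is obtained by cutting with a random hyperplane, as in \cite{GW}.
For real functions on $\Gamma$ we write
$\langle\nu,f\rangle=\sum_\gamma\nu(\gamma)f(\gamma)$ and
$\|\nu\|_1=\sum_\gamma|\nu(\gamma)|$.

\medskip

\begin{lem}
Let $0<\theta<1$. For all large $m$ there is a finite family
$(f_x)_{x\in X_0}$ of functions $\Gamma\to\{-1,1\}$ with the following
properties, where $x$ is uniformly distributed in $X_0$.

$(i)$ $\Prob\big(f_x(\gamma)\ne f_x(\gamma+\gamma_i)\big)\le\theta$ for all
$\gamma$ and $i$.

$(ii)$ If $\|\nu\|_1\le1$ and $\max_\gamma|\nu(\gamma)|\le2^{-m/2}$, then
$\Prob\big(\langle\nu,f_x\rangle>1/2\big)\le\frac14e^{-m^4}$.
\end{lem}

{\sl Proof.}
Tensor products of two unit vectors of $\RR^2$ at angle $\theta$ give unit
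vectors $\xi_\gamma\in\RR^{2^m}$ with
$\xi_\gamma\cdot\xi_{\gamma'}=(\cos\theta)^{|\gamma-\gamma'|}$. Let $g$ be a
standard Gaussian vector and $f(\gamma)=\sgn(g\cdot\xi_\gamma)$. Then
$f(\gamma)\ne f(\gamma+\gamma_i)$ with probability $\theta/\pi$.

Let $\nu$ be as in $(ii)$. The function $\kappa(t)=\min(1,\max(-1,1+4t))$
dominates $\sgn t$, so
$$\langle\nu,f\rangle\le\Theta(g):=\sum_\gamma|\nu(\gamma)|\,
\kappa\big(\sgn\nu(\gamma)\;g\cdot\xi_\gamma\big).$$
Since $\int(\kappa-\sgn)\,dt=1/2$, the mean of $\Theta$ is at most
$1/(2\sqrt{2\pi})<1/4$. A Hamming ball of radius $m/10$ has at most
$2^{0.47m}$ points. Hence, almost everywhere,
$$|\nabla\Theta|^2\le16\sum_{\gamma,\gamma'}|\nu(\gamma)\nu(\gamma')|
(\cos\theta)^{|\gamma-\gamma'|}\le16\Lambda,\qquad
\Lambda=(\cos\theta)^{m/10}+2^{-0.03m}.$$
An $L$-Lipschitz function of $g$ exceeds its mean by $t$ with probability at
most $\exp(-t^2/2L^2)$ (see \cite{Le}). Thus $\langle\nu,f\rangle>1/2$ with
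probability at most $\exp(-1/(512\Lambda))$, which is less than
$\frac18e^{-m^4}$ for large $m$.

Finally, replace the law of $f$ by a probability distribution with rational
weights which is at most twice as large at every point. With repetitions
allowed, this is the law of a uniformly chosen member of a finite family.\qed

\medskip

In what follows a symmetry is a self-adjoint unitary, and finite sets carry
the uniform probability measure. To bound a completely positive rank we place
the given elements in a larger algebra, where they take a simpler form, and
return by a completely positive map. This device is used, for example, in
\cite{BG} and \cite{GN}.

\medskip

\begin{prop}
Let $0<\theta<1$, let $m$ be large, and put $d=2^m$ and $q=32m$. There are a
finite set $X$ and symmetries $y_0,\dots,y_{q-1}$ in
$N=C(X)\otimes M_d(\CC)$, with $y_i=1$ for $i<q/4$, which have the following
properties.

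$(i)$ There are a finite-dimensional tracial algebra $\widetilde N\supset N$,
a subalgebra $D\subset\widetilde N$ of rank $2d$, and symmetries
$\tilde y_i\in D$ with $\|y_i-\tilde y_i\|_2^2\le2\theta$ for all $i$.

$(ii)$ If $Q$ is a tracial von Neumann algebra and $B\subset N\otimes Q$ is a
finite-dimensional subalgebra with
$q^{-1}\sum_i\|y_i-E_B(y_i)\|_2^2\le10^{-4}$, then $\rank B\ge e^{m^4}$.
\end{prop}

{\sl Proof.}
Take the family of Lemma 6 and put $X=X_0\times\{1,-1\}$ and
$f_{(x,\pm1)}=\pm f_x$. The enlarged family still has both properties of that
lemma. Let $z_x$ $(x\in X)$ be the minimal projections of $C(X)$. Let
$M_d(\CC)$ act on $\ell^2(\Gamma)$, with diagonal matrix units $e_\gamma$, and
regard functions on $\Gamma$ as diagonal matrices. Let $S_i$ be translation by
$\gamma_i$, and put
$$F=\sum_{x\in X}z_x\otimes f_x .$$
Choose characters $\chi_1,\dots,\chi_{8m}$ of $\Gamma$ such that at each
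$\gamma\ne0$ at least a quarter of them take the value $-1$. By Hoeffding's
inequality, a random choice fails with probability at most $2^me^{-m}<1$. The
list $(y_i)$ consists of four blocks of length $8m$: the identity repeated,
the characters $\chi_k$, each $S_i$ repeated $8$ times, and $F$ repeated.

$(i)$ Identify $C(\{1,-1\})$ with the diagonal $D_2$ of $M_2(\CC)$ and put
$\widetilde N=C(X_0)\otimes M_2(\CC)\otimes M_d(\CC)$. Let
$\sigma=e_{12}+e_{21}$ and define a symmetry $U\in\widetilde N$ by
$$U(x)=1\otimes\frac{1+f_x}2+\sigma\otimes\frac{1-f_x}2,\qquad x\in X_0 .$$
Let $D=U\big(1\otimes D_2\otimes M_d(\CC)\big)U$. This algebra contains
$U(1\otimes(e_{11}-e_{22})\otimes1)U=F$ and $U\chi_kU=\chi_k$. It also
contains $US_iU$. Since $\|\sigma-1\|_2^2=2$, Lemma 6$\,(i)$ gives
$\|US_iU-S_i\|_2^2\le2\theta$.

$(ii)$ Write $E=E_B$ and $\eta=4\cdot10^{-4}$. The mean of
$\|y-E(y)\|_2^2$ over each of the four blocks is at most $\eta$. Let
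$p_1,\dots,p_r$ be the minimal central projections of $B$, and put
$$\tr_l=\tau(p_l\,\cdot)/\tau(p_l),\qquad\mu_l(\gamma)=\tr_l(e_\gamma),\qquad
\nu_l(\gamma)=\tr_l\big(E(e_\gamma)E(F)\big).$$
Each $\tr_l$ is a trace on $B$, each $\mu_l$ is a probability measure on
$\Gamma$, and $\nu_l$ is real with $|\nu_l|\le\mu_l$.

We first show that on average the $\mu_l$ are well spread. For projections
$p,p'$ the identity $p-p'=p(p-p')+(p-p')p'$ gives
$\tau(|p-p'|)\le\|p-p'\|_2(\|p\|_2+\|p'\|_2)$. Also
$$\sum_l\|p_l-S_ip_lS_i\|_2^2=2\Big\|S_i-\sum_lp_lS_ip_l\Big\|_2^2
\le2\|S_i-E(S_i)\|_2^2,$$
because $a\mapsto\sum_lp_lap_l$ is the expectation onto an algebra containing
$B$. It follows that
\begin{equation}\label{folner}
\sum_l\tau(p_l)\|\mu_l-\mu_l(\cdot+\gamma_i)\|_1
\le\sum_l\tau(|p_l-S_ip_lS_i|)\le2\sqrt2\,\|S_i-E(S_i)\|_2 .
\end{equation}
Let $\Gamma_l=\{\gamma\,;\,\mu_l(\gamma)>2^{-m/2}\}$, a set with at most
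$2^{m/2}$ points. The Shannon entropy of $\mu_l$ in base $2$ satisfies
$$m-\frac12\sum_{i=1}^m\|\mu_l-\mu_l(\cdot+\gamma_i)\|_1\le H(\mu_l)
\le1+m-\frac m2\,\mu_l(\Gamma_l).$$
For the upper bound, condition on the partition
$\{\Gamma_l,\Gamma\setminus\Gamma_l\}$. For the lower bound, $H(\mu_l)$
dominates the sum of the conditional entropies of each coordinate given all the
others, and the entropy of $(t,1-t)$ is at least $2\min(t,1-t)$. Together with
\eqref{folner} this gives
\begin{equation}\label{spread}
\sum_l\tau(p_l)\mu_l(\Gamma_l)\le\frac2m+2\sqrt{2\eta}.
\end{equation}

Next we show that the $\nu_l$ correlate with the $f_x$. The numbers
$\rho(x,\gamma,\gamma')=\tau\big(z_xe_\gamma E(e_{\gamma'})\big)$ form a
probability distribution on $X\times\Gamma\times\Gamma$, and
$$\|\chi_k-E(\chi_k)\|_2^2=1-\tau\big(\chi_kE(\chi_k)\big)
=2\rho\{\chi_k(\gamma)\ne\chi_k(\gamma')\}.$$
Averaging over $k$ gives $\rho\{\gamma\ne\gamma'\}\le2\eta$. Since the $z_x$
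are central, $F'=\sum_xz_xE(f_x)$ is a self-adjoint contraction. It satisfies
$$\tau(FF')=\sum\rho(x,\gamma,\gamma')f_x(\gamma)f_x(\gamma')\ge1-4\eta .$$
The functional $\tau(z_x\,\cdot)$ is a trace, so on $B$ it equals
$\sum_l\tau(z_xp_l)\tr_l$. Therefore
\begin{equation}\label{corr}
\sum_{x,l}\tau(z_xp_l)\langle\nu_l,f_x\rangle=\tau\big(F'E(F)\big)
\ge1-4\eta-\sqrt\eta .
\end{equation}

Let $\nu_l'$ agree with $\nu_l$ off $\Gamma_l$ and vanish on $\Gamma_l$. Then
$\langle\nu_l,f_x\rangle\le\langle\nu_l',f_x\rangle+\mu_l(\Gamma_l)$ and
$\langle\nu_l',f_x\rangle\le1$. By Lemma 6$\,(ii)$, for each $l$ the set of
$x$ with $\langle\nu_l',f_x\rangle>1/2$ has measure at most
$\frac14e^{-m^4}$. Using $\tau(z_xp_l)\le\tau(z_x)$ on this set, we get from
\eqref{spread} and \eqref{corr}
$$1-4\eta-\sqrt\eta\le\frac12+\frac r4e^{-m^4}+\frac2m+2\sqrt{2\eta}.$$
For $m\ge20$ this forces $r\ge e^{m^4}$, and $\rank B\ge r$.\qed

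\medskip

The list $(y_i)$ has length $O(m)$ and the algebra in $(i)$ has rank
$e^{O(m)}$, while the rank in $(ii)$ is at least $e^{m^4}$. We shall make such
lists appear along a single orbit, in a time of order $m^3$.

\medskip

\begin{prop}
The algebra $M=L^\infty[0,1]\,\bar\otimes\,R$ has an ergodic trace-preserving
automorphism $\alpha$ with $hcpa(\alpha)=0$ and $ha(\alpha)=\infty$.
\end{prop}

{\sl Proof.}
{\em Construction.} Put $A_0=M_2(\CC)$, $\zeta=e_{11}-e_{22}\in A_0$ and
$n_0=1$. Given $A_{j-1}$ and $n_{j-1}$, apply Proposition 7 with
$\theta=1/(2j^2)$ and $m=m_j$. Denote the resulting objects by $d_j$, $q_j$,
$X_j$, $N_j$, $\widetilde N_j$, $D_j$, $y_{j,i}$ and $\tilde y_{j,i}$, the
index $i$ being read modulo $q_j$. Put
$$A_j=A_{j-1}\otimes M_{d_j}(\CC),\qquad T_j=m_j^2n_{j-1},\qquad
P_j=q_jT_j=32m_j^3n_{j-1}.$$
We take $m_j$ so large that
\begin{equation}\label{par1}
m_j^4\ge jP_j,\qquad\log(2P_j\rank A_j)\le T_j/j^2 .
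\end{equation}
The algebra $A_j$ is a tensor power of $M_2(\CC)$ whose first factor is $A_0$.
Let $G_j\subset A_j$ be the finite group generated by the Pauli matrices in
these factors. Conjugation by an element of $G_j$ sends $\zeta$ to $\pm\zeta$,
and for $b\in A_j$ the mean of $gbg^*$ over $g\in G_j$ is $\tau(b)1$. Choose a
multiple $L_j$ of $P_j$ so large that, with $n_j=L_j\cdot\#(X_j\times G_j)$,
\begin{equation}\label{par2}
L_j\ge jP_j,\qquad\log(n_j\rank A_j)\le L_j/j^2 .
\end{equation}
Each term of the sequence $n_0,T_1,P_1,L_1,n_1,T_2,\dots$ divides the next.

Let $\Omega=\varprojlim\ZZ/n_j\ZZ$ with its Haar measure, and realize $R$ as
the weak closure of $\bigcup_jA_j$. We identify $M$ with
$L^\infty(\Omega,R)$. The union of the subalgebras
$\mathcal M_j=C(\ZZ/n_j\ZZ)\otimes A_j$ is dense in $M$. For $t\in\Omega$ and
a divisor $K$ of some $n_j$, let $[t]_K\in\{0,\dots,K-1\}$ be the residue of
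$t$. For $k\ge0$ we say that $t+k$ {\em carries past} $K$ if $[t]_K+k\ge K$.
This happens on a set of measure at most $k/K$. Put
$i_j(t)=\lfloor[t]_{P_j}/T_j\rfloor$. After enumerating $X_j\times G_j$, let
$(x_j(t),g_j(t))$ be its element with number $\lfloor[t]_{n_j}/L_j\rfloor$.
Define
$$\begin{array}{l}
v_{j,i}(x)=e_{11}\otimes y_{j,i}(x)+e_{22}\otimes1
\in A_0\otimes M_{d_j}(\CC)\subset A_j,\\[6pt]
c_j(t)=g_j(t)\,v_{j,i_j(t)}(x_j(t)),\qquad
w_j(t)=c_j(t)\cdots c_1(t),\qquad w_0=1.
\end{array}$$
Then $w_j$ is a unitary of $\mathcal M_j$ and $w_j(t)^*\zeta w_j(t)=\pm\zeta$.

If $t+k$ does not carry past $T_{j+1}$, then $c_l(t+k)=c_l(t)$ for all $l>j$.
So for almost every $t$ the sequence $w_l(t)^*w_l(t+k)$ is eventually
constant, and its limit $u_k(t)$ satisfies
\begin{equation}\label{coc1}
u_k(t)=w_j(t)^*w_j(t+k)\qquad
\text{if $t+k$ does not carry past $T_{j+1}$.}
\end{equation}
If $t+k$ does not carry past $L_j$, then $x_j$ and $g_j$ are unchanged as
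well. In that case $g_j(t)$ cancels and
\begin{equation}\label{coc2}
u_k(t)=w_{j-1}(t)^*\,v_{j,i_j(t)}(x_j(t))\,v_{j,i_j(t+k)}(x_j(t))\,
w_{j-1}(t+k).
\end{equation}
The formula $\alpha(f)(t)=u_1(t)f(t+1)u_1(t)^*$ defines a trace-preserving
automorphism of $M$, and
$$\alpha^k(f)(t)=u_k(t)f(t+k)u_k(t)^*,\qquad k\ge0 .$$

The digits of $t$ are independent. Hence $M=N_j\otimes Q_j$, where $N_j$ is
generated by the functions of $x_j$ and the factor $M_{d_j}(\CC)$, while $Q_j$
is generated by the remaining digits and tensor factors. In particular $Q_j$
contains $B_j=C(\ZZ/P_j\ZZ)\otimes A_{j-1}$, which in turn contains
$\mathcal M_{j-1}$.

\smallskip

{\em The entropy $hcpa(\alpha)$ is zero.} By Proposition 1$\,(i)$ it suffices
to consider a finite set $\omega$ of contractions in some $\mathcal M_J$. For
large $n$ define $j$ by $T_j/j<n\le T_{j+1}/(j+1)$. Then $j\to\infty$ with
$n$, and we may assume $j>J$. Let $f\in\omega$ and $0\le k<n$.

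Suppose that $n>L_j/j$. By \eqref{coc1}, $\alpha^k(f)$ agrees with a
contraction of $\mathcal M_j$ off a set of measure at most $1/(j+1)$. So
$\omega^{(n)}$ lies within $2/\sqrt j$ of $\mathcal M_j$, and
$\log\rank\mathcal M_j\le n/j$ by \eqref{par2}.

Suppose that $n\le L_j/j$. Then \eqref{coc2} holds off a set of measure at
most $1/j$. Replacing each $y_{j,i}$ by $\tilde y_{j,i}$ changes the right
side of \eqref{coc2} by at most $2/j$ in $\|\cdot\|_2$, and turns it into a
unitary of $D_j\otimes B_j\subset\widetilde N_j\otimes Q_j$. As
$f(\cdot+k)\in B_j$, the set $\omega^{(n)}$ lies within $2/\sqrt j+4/j$ of
$D_j\otimes B_j$. The rank of this algebra is $2P_j\rank A_j$, whose logarithm
is at most $n/j$ by \eqref{par1}.

Given $\delta>0$, Proposition 1$\,(ii)$ shows in both cases that
$\log rcp(\omega^{(n)};\delta)\le n/j$ for large $n$. Hence $hcpa(\alpha)=0$.

\smallskip

{\em The entropy $ha(\alpha)$ is infinite.} Let $a=e_{12}+e_{21}\in A_0$, and
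let $k=lT_j$ with $0\le l<q_j$. Suppose that $i_j(t)<q_j/4$ and that $t+k$
does not carry past $L_j$. Then $v_{j,i_j(t)}=1$ and
$w_{j-1}(t+k)=w_{j-1}(t)$. With $y=y_{j,i_j(t)+l}(x_j(t))$, which commutes
with $A_{j-1}$, formula \eqref{coc2} becomes
$$u_k(t)=w_{j-1}(t)^*\Big(\frac{1+y}2-\frac{1-y}2\,\zeta\Big)w_{j-1}(t)
=\frac{1+y}2\pm\frac{1-y}2\,\zeta .$$
Since $a$ anticommutes with $\zeta$, we obtain for these $t$
\begin{equation}\label{read}
\alpha^k(a)(t)\,a=y_{j,i_j(t)+l}(x_j(t)).
\end{equation}

Let $B\subset M$ realize $r(\{a\}^{(P_j)};10^{-3})$. Then each $\alpha^k(a)a$
with $0\le k<P_j$ is within $2\cdot10^{-3}$ of $E_B(\alpha^k(a))E_B(a)\in B$.
Let $\pi_s$ be the central projection corresponding to the set
$\{[t]_{P_j}=s\}$, and put $i(s)=\lfloor s/T_j\rfloor$. By \eqref{par2}, a
carry past $L_j$ occurs on a set of measure at most $1/j$. Thus \eqref{read}
gives, for large $j$ and every $l$,
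$$\sum_{0\le s<P_j/4}\dist_2\big(\pi_sy_{j,i(s)+l},\pi_sB\big)^2
\le\big(2\cdot10^{-3}+2/\sqrt j\big)^2\le10^{-5}.$$
We average over $l$ and choose the $s$ with the smallest contribution. For the
normalized trace of $\pi_sM=N_j\otimes\pi_sQ_j$, the mean square distance from
the $y_{j,i}$ to the subalgebra $\pi_sB$ is then at most $4\cdot10^{-5}$. By
Proposition 7$\,(ii)$ and \eqref{par1},
$$\log\rank B\ge\log\rank\pi_sB\ge m_j^4\ge jP_j .$$
Hence $ha(\alpha)=\infty$.

\smallskip

{\em Ergodicity.} Let $\alpha(h)=h$, $f\in\mathcal M_J$ and $j>J$. For almost
every $t$ with $[t]_{n_j}=0$ and all $0\le k<n_j$, formula \eqref{coc1} gives
$$w_j(k)h(t+k)w_j(k)^*=w_j(0)h(t)w_j(0)^* .$$
The mean of $w_j(k)f(k)w_j(k)^*$ over $0\le k<n_j$ is $\tau(f)1$, as one sees
by averaging first over the digit $g_j$. Therefore, with $\tau_R$ the trace of
$R$,
$$\sum_{k=0}^{n_j-1}\tau_R\big(h(t+k)f(t+k)\big)=n_j\,\tau(f)\,\tau_R(h(t))
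=\tau(f)\sum_{k=0}^{n_j-1}\tau_R\big(h(t+k)\big).$$
Integrating over these $t$ we get $\tau(hf)=\tau(h)\tau(f)$. As
$\bigcup_J\mathcal M_J$ is dense, $h$ is a scalar.\qed

\medskip

{\sl Proof of the main result.}
$(i)$ The algebra $M$ is the direct sum of countably many $\alpha$-invariant
summands of two kinds. Those of the first kind are the homogeneous type I
parts $Z\otimes M_d(\CC)$. Those of the second kind are obtained by grouping
together the II$_1$ factor summands whose units have a given trace. In view of
\eqref{easy} and Proposition 1$\,(iii)$, it suffices to prove
$ha(\alpha)\le hs(\alpha)$ when $M$ is one of these summands. By Proposition
1$\,(i)$ we may compute $ha$ with sets $\omega$ of unitaries.

Let $M=Z\otimes M_d(\CC)$. Since $\#\omega^{(n)}\le n\,\#\omega$, Proposition
4$\,(ii)$ gives $ha(\alpha|_Z)\le hs(\alpha|_Z)$. With Lemma 5 and Proposition
1$\,(ii)$ we obtain
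$$ha(\alpha)\le ha(\alpha|_Z)\le hs(\alpha|_Z)\le hs(\alpha).$$

A summand of the second kind is a sum of finitely many, say $k$, copies of $R$
with equal weights. If $z$ is the unit of one copy, then
$s(z\omega^{(n)};\delta)\le s(\omega^{(n)};\delta/\sqrt k)$, the left side
being computed in $zM$. Applying Proposition 4$\,(i)$ in each copy, we find
$$r\big(\omega^{(n)};4\delta^{1/4}\sqrt{\log(1/\delta)}\big)
\le k\,\delta^{-1}s\big(\omega^{(n)};\delta/\sqrt k\big).$$
Taking growth rates and letting $\delta\to0$ gives $ha(\alpha)\le hs(\alpha)$.

$(ii)$ A hyperfinite type II$_1$ algebra with separable predual and centre $Z$
is isomorphic to $Z\,\bar\otimes\,R$ (see \cite[Chapter XVI]{Ta}), and its
normal tracial states are the products of normal states of $Z$ with $\tau_R$.
So if the type II$_1$ summand of $M$ has a centre which is not atomic, there
is a central projection $z$ such that $zM$, with the normalized trace, is
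isomorphic to $L^\infty[0,1]\,\bar\otimes\,R$. Let $\alpha$ be the
automorphism of Proposition 8 on $zM$ and the identity on $(1-z)M$. Both
entropies of the identity vanish, so Proposition 1$\,(iii)$ gives
$hcpa(\alpha)=0$ and $ha(\alpha)=\infty$. When
$M=L^\infty[0,1]\,\bar\otimes\,R$ we take $z=1$, and then $\alpha$ is
ergodic.\qed

\bigskip

\end{document}
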